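\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\dv}{\operatorname{div}}

\title{Gravitational Collapse of Sufficiently Heavy Relativistic Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oppenheimer and Snyder asserted in 1939 that a sufficiently heavy cold star collapses to a black hole, and verified this for homogeneous dust. We prove their assertion for the spherically symmetric Einstein-Euler system with pressure, for arbitrary density profiles and in the presence of shocks. Fix any bound on the ratio of the initial radius to the mass $M$, and any $\ve>0$. If $M$ is large and the star is initially dilute and not expanding, then every entropy solution that lasts for an explicit time contains a trapped sphere of mass at least $(1-\ve)M$. This covers all polytropes with $1<\gamma\le2$ and the Fermi gases of Chandrasekhar and Oppenheimer--Volkoff. A trapped sphere also forms for all weak solutions, including those from expanding but gravitationally bound data, provided only that $0\le p\le\rho$ and that $p/\rho$ is small at low density. Nothing is assumed about the solution near the centre, except that the mass is nonnegative.
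\end{abstract}

\tableofcontents

\section{Introduction}

In general relativity a star is described by the Einstein-Euler system
\begin{equation}\label{E:EE}
\mathrm{Ric}-\tfrac12\mathrm{Scal}\,\bg=8\pi T,\qquad \nabla\cdot T=0,\qquad T=(\rho+p)\,\bu\otimes\bu+p\,\bg .
\end{equation}
The unknowns are the spacetime metric $\bg$, the energy density $\rho$, the pressure $p$ and the unit timelike velocity $\bu$. The speed of light and the gravitational constant are equal to $1$, and we always assume $0\le p\le\rho$.

A star that has used up its fuel is modelled by a barotropic law $p=p(\rho)$. To such a law we associate the sound speed $c$, the Riemann variable $x$, the enthalpy $h$, the rest mass density $n$ and the impedance $Z$:
\[
c=\sqrt{p'},\qquad x=\int_0^\rho\frac{c\,d\rho}{\rho+p},\qquad h=\exp\int_0^\rho\frac{c^2\,d\rho}{\rho+p},\qquad n=\frac{\rho+p}{h},\qquad Z=\frac{cn}{h}.
\]
Our main theorem uses the following assumptions.
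\begin{enumerate}
\item[(p1)] $p$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, $p(0)=0$, $0<c<1$ for $\rho>0$, and $x$ is finite.
\item[(p2)] $Z$ is a nondecreasing function of $x$.
\item[(p3)] $Z^{-1/2}$ is a convex function of $x$.
\end{enumerate}
Condition (p2) is the non-strict form of genuine nonlinearity. All three conditions hold for the polytropes $p=Kn^\gamma$ with $1<\gamma\le2$, for Chandrasekhar's white dwarf matter, and for the neutron gas of Oppenheimer and Volkoff; see Appendix~\ref{A:EOS}. Our second theorem needs no equation of state.

Oppenheimer and Snyder~\cite{OS} open their paper with the claim that once its sources of energy are exhausted, ``a sufficiently heavy star will collapse''. Scaling explains why the mass $M$ should matter. If $(\bg,\rho)$ solves~\eqref{E:EE}, then $(M^{-2}\bg,M^2\rho)$ has unit mass and solves~\eqref{E:EE} with the law $M^2p(\cdot/M^2)$. Under (p1),
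\begin{equation}\label{E:SOFT}
p=\int c\,(\rho+p)\,dx\le 2x(\rho)\rho ,
\end{equation}
so the rescaled law tends to zero as $M\to\infty$. Formally, a heavy star is made of dust.

This argument fails once the rescaled density becomes large. For an inhomogeneous star, that can happen long before a horizon surrounds the bulk of the matter. Shells of dust cross, and the centre may turn into a naked singularity~\cite{Ch84}. With pressure, shocks form, and the core may bounce and drive a blast wave through the envelope. We show that none of these events can stop the collapse.

\subsection{Eddington--Finkelstein coordinates}

We assume spherical symmetry and write
\[
\bg=-ab^2\,dv^2+2b\,dv\,dr+r^2\bg_{\mathbb S^2},\qquad a=1-\frac{2m}{r},\qquad b>0 .
\]
Here $v$ is an advanced time, $r$ is the area radius, $m$ is the Hawking mass, and $-\pa_r$ is future directed. The sphere $(v,r)$ is \emph{trapped} if $a(v,r)<0$.

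The velocity $\bu$ and the unit radial vector $\bfe$ orthogonal to it are determined by one function $\omega>0$:
\[
\bu=\frac\omega b\pa_v+U\pa_r,\qquad \bfe=\frac\omega b\pa_v+\Gamma\pa_r,\qquad U=\frac{a\omega-\omega^{-1}}2,\qquad \Gamma=\frac{a\omega+\omega^{-1}}2 .
\]
Thus $\Gamma^2-U^2=a$ and $\Gamma-U=\omega^{-1}$. Where $a>0$, the rapidity of the fluid relative to observers at fixed $r$ is $y=\log(\sqrt a\,\omega)$, and $U=\sqrt a\sinh y$, $\Gamma=\sqrt a\cosh y$. We set
\[
E=4\pi r^2\rho,\qquad P=4\pi r^2p,\qquad A=(E+P)\omega^2 .
\]
The system~\eqref{E:EE} then reduces to the following equations; see~\cite[Sections 2--3]{BL} for the same system in other variables.
\begin{gather}
b_r=\frac{bA}{r},\qquad m_r=\frac{aA+E-P}{2},\qquad m_v=-b(E+P)U\Gamma, \label{E:EINSTEIN}\\
\pa_vK^v+\pa_rK^r=\frac{2bP}{r}-\frac{mbA}{r^2},\qquad K=(K^v,K^r):=\big(A,\ b\omega(EU+P\Gamma)\big).\label{E:EULER}
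\end{gather}
The remaining Euler equation is the identity $\pa_vm_r=\pa_rm_v$.

Initial data are bounded measurable functions $\rho_0\ge p_0\ge0$ and $y_0$ of $r>0$. They determine
\[
m_0(r)=\int_0^r(E_0\cosh^2y_0+P_0\sinh^2y_0)\,dr,\qquad a_0=1-\frac{2m_0}{r},\qquad M=m_0(\infty).
\]

\begin{definition}
Let $\Lambda\ge4$. The data form a \emph{$\Lambda$-star} if $M>0$, $\rho_0=0$ for $r>\Lambda M$, and $a_0\ge1/\Lambda$.
\end{definition}

Any nontrivial compactly supported data with $a_0>0$ form a $\Lambda$-star for some $\Lambda$. In particular, the initial gravitational field may be arbitrarily weak. The data are posed on the spacelike slice
\[
\Sigma=\{v=\sigma(r)\},\qquad \sigma(r)=\int_0^r\frac{dr}{a_0}\in[r,\Lambda r],
\]
on which $m=m_0$ and $b=1$. If $y_0=0$, the star is at rest and $\Sigma$ is a moment of time symmetry. In general we measure expansion by the \emph{outward momentum}
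\[
\mathcal P_0=\int_0^\infty(E_0+P_0)(\sinh y_0)_+\cosh y_0\,dr .
\]

\subsection{Weak solutions and entropy solutions}

We only look at the solution in the compact region
\[
\D=\D(\delta,V)=\{(v,r):\ r\ge\delta M,\ \ \sigma(r)\le v\le VM\}.
\]
\emph{No boundary condition is imposed at $r=\delta M$.}

A \emph{test function} is a nonnegative Lipschitz function on $\D$ that vanishes for $r=\delta M$ and for $v=VM$. For a current $X=(X^v,X^r)$ we write $X\cdot\nabla\vp=X^v\vp_v+X^r\vp_r$. We say that $\dv X\le s$ \emph{with initial flux} $X_0$ if
\begin{equation}\label{E:WEAK}
-\iint_\D X\cdot\nabla\vp\,dv\,dr\le\iint_\D s\vp\,dv\,dr+\int_{\Sigma\cap\D}\vp X_0\,dr
\end{equation}
for all test functions. The statements $\dv X\ge s$ and $\dv X=s$ are defined in the same way. Below, $X_0$ is always the value of $X^v-\sigma'X^r$ computed from the data.

\begin{definition}
A \emph{weak solution} on $\D$ consists of Lipschitz functions $m\ge0$ and $b>0$, with $(m,b)=(m_0,1)$ on $\Sigma$, and of bounded measurable functions $\rho\ge p\ge0$ and $\log\omega$. We require that~\eqref{E:EINSTEIN} holds almost everywhere and that~\eqref{E:EULER} holds with initial flux
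\[
K_0=a_0^{-1}e^{y_0}(E_0\cosh y_0+P_0\sinh y_0).
\]
\end{definition}

Shocks and vacuum regions are allowed. The boundedness assumption is qualitative: none of our constants depends on the bounds.

Now let $p=p(\rho)$ satisfy (p1). An \emph{entropy pair} is a pair $(f,g)$ of smooth functions of $\rho>0$ and $y\in\mathbb R$ such that
\begin{equation}\label{E:PAIR}
(\rho+p)f_\rho=g_y+f,\qquad (\rho+p)g_\rho=c^2(f_y+g).
\end{equation}
These equations say that $f\bu+g\bfe$ is conserved by smooth planar flows in flat space. The pair is \emph{weak} if $f,g,f_y,g_y\to0$ as $\rho\to0$, locally uniformly in $y$. It is \emph{convex} if
\begin{equation}\label{E:CONVEX}
|g_{yy}-g|\le c\,(f_{yy}-f),
\end{equation}
which means that the entropy density is convex in the energy and momentum densities. Put
\[
\cF=f_y\cosh y-f\sinh y,\qquad \cG=g\cosh y-g_y\sinh y .
\]

\begin{definition}
A weak solution with $p=p(\rho)$ and $p_0=p(\rho_0)$ is an \emph{entropy solution} if every convex weak entropy pair satisfies
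\begin{equation}\label{E:ENTROPY}
\dv\big(4\pi r^2\sqrt a\,b\,(f\bu+g\bfe)\big)\le4\pi b\big[(2r-3m)\cG-m\cF-4\pi r^3(p\cF+\rho\cG)\big]
\end{equation}
with initial flux $4\pi r^2(f\cosh y_0+g\sinh y_0)$, for all test functions supported in $\{a>0\}$.
\end{definition}

Smooth solutions satisfy~\eqref{E:ENTROPY} with equality. The metric is continuous across a shock, so there~\eqref{E:ENTROPY} is the usual family of Lax entropy inequalities of special relativity. The computations behind~\eqref{E:PAIR}--\eqref{E:ENTROPY} are in Appendix~\ref{A:ENTROPY}.

\subsection{Main theorems and related works}

The following is known about the formation of trapped surfaces for~\eqref{E:EE}.
\begin{enumerate}
\item[(1)] For dust, the spherical solutions are explicit until a singularity forms~\cite{OS,Ch84}.
\item[(2)] For $p=k^2\rho$, Burtscher and LeFloch~\cite{BL} constructed weak solutions that become trapped. Their data are large localized perturbations of static solutions of infinite extent.
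\item[(3)] For a fermionic pressure law, Sta\'nczy and Bors~\cite{SB} obtained trapping from compactly supported data at rest for which $\sup2m_0/r$ is close to $1$. They also describe work of An and Yu, in which trapping is caused by incoming shear or by injected fluid.
\end{enumerate}
With pressure, all of these results use specially designed data. To our knowledge, no collapse theorem for a star of general profile was available. The problem of bounded fluid balls is raised in~\cite[Remark 2.6]{Bu}.

\begin{theorem}[Main theorem]\label{T:MAIN}
Assume {\em(p1)--(p3)}. Let $\Lambda\ge4$, $0<\ve\le\frac12$ and $V=16\Lambda^3/\ve$. There exist $\eta,\delta>0$, depending only on $\Lambda$ and $\ve$, and $\rho_1,M_*>0$, depending also on the pressure law, with the following property. Consider any $\Lambda$-star with
\begin{equation}\label{E:DATA}
M\ge M_*,\qquad \mathcal P_0\le\eta M,\qquad \int_{\{\rho_0>\rho_1\}}dm_0\le\eta M .
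\end{equation}
Then every entropy solution on $\D(\delta,V)$ contains a trapped sphere of radius at least $2(1-\ve)M$.
\end{theorem}

For example, let $\bar\rho\ge0$ be \emph{any} bounded, compactly supported profile of unit mass with $2\bar m(r)<r$. Then the stars $\rho_0(r)=M^{-2}\bar\rho(r/M)$, $y_0=0$ satisfy~\eqref{E:DATA} for all large $M$. Condition~\eqref{E:DATA} also allows a dense core and a small outward motion.

If we do not ask how much of the star is captured, far less is needed.

\begin{theorem}[Trapping without an equation of state]\label{T:TRAP}
Let $\Lambda\ge4$, $V=(10\Lambda)^9$, $\eta=(10\Lambda)^{-12}$ and $\delta=e^{-2/\eta}$. Consider a weak solution on $\D(\delta,V)$ arising from a $\Lambda$-star. Suppose that for some $\rho_1>0$
\begin{equation}\label{E:HEAVY}
p\le\eta\rho\ \text{ wherever }\ \rho\le\rho_1,\qquad\text{and}\qquad M\ge\delta^{-2}\rho_1^{-1/2}.
\end{equation}
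Then $\D$ contains a trapped sphere in each of the following two cases.
\begin{enumerate}
\item[(a)] {\em(Non-expanding stars)} $\mathcal P_0\le\eta M$.
\item[(b)] {\em(Bound stars)} There are measurable rest mass densities $0\le n\le\sqrt{\rho^2-p^2}$ and $0\le n_0\le\rho_0$ such that $B=4\pi r^2bn\bu$ satisfies $\dv B\ge0$ with initial flux $B_0=4\pi r^2a_0^{-1/2}n_0\cosh y_0$, and
\[
\int_0^\infty B_0\,dr\ge\Big(1+\frac1\Lambda\Big)M .
\]
\end{enumerate}
\end{theorem}

Case (a) requires no entropy condition. Case (b) says that rest mass is not destroyed and that the binding energy is at least $M/\Lambda$; it places no sign condition on the velocity. The bound $n^2\le\rho^2-p^2$ holds for every law satisfying (p1), because $\log\big(h^2\frac{\rho-p}{\rho+p}\big)$ vanishes at $\rho=0$ and has derivative $2p(1-c^2)/(\rho^2-p^2)$. Theorem~\ref{T:TRAP} allows phase transitions and arbitrarily stiff dense matter, such as Christodoulou's two-phase law~\cite{Ch95}.

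\begin{corollary}[Black hole]\label{C:BH}
Let $(v_1,r_1)$ be the trapped sphere given by either theorem. In any continuation of the weak solution to later advanced times, $m(v,r)\ge r_1/2$ for all $v\ge v_1$ and $r\ge r_1$. Moreover, no future directed causal curve crosses the cylinder $\{r=r_1,\ v\ge v_1\}$ outwards. In the setting of Theorem~\ref{T:MAIN}, at most $\ve M$ of the mass can therefore ever escape.
\end{corollary}

\begin{remark}[Scope]
Like the singularity theorems, these results constrain every solution; we do not construct solutions. They show that a solution can avoid collapse only by ceasing to exist, as a bounded weak solution, away from the centre and before time $VM$. Local existence of solutions with shocks is studied in~\cite{GT,BL}. The threshold $M_*$ is explicit, but it is exponentially large in a power of $\Lambda/\ve$ and is far from the astrophysical value. Some lower bound on the mass is necessary, because static stars exist~\cite{OV}. Finally, we do not exclude a naked singularity at the centre. We show that it cannot prevent the black hole.
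\end{remark}

Our starting point is the work of Guo, Had\v zi\'c and Jang~\cite{GHJ1} on the Euler-Poisson system with $1<\gamma<\frac43$. They used a scaling in which the pressure is small to construct stars that follow a dust solution until all their mass is absorbed. They also stressed the need to understand relativistic collapse with nonzero pressure. Their solutions are built backwards from the singularity, and the density must be very flat at the centre. Theorem~\ref{T:MAIN} treats the relativistic version of that scaling regime forwards in time and for all profiles.

Other Newtonian collapsing solutions include the self-similar ones of~\cite{GHJ2,GHJS1} and the white dwarfs of Chen and Lin~\cite{CL}. The isothermal Larson--Penston solution is radially stable~\cite{GHJS2}. Naked singularities for~\eqref{E:EE} are constructed in~\cite{GHJ3}.

For other matter models, Christodoulou's criterion for the scalar field~\cite{Ch91} applies to general data, but it requires a region of strong field. Trapping from data with a homogeneous core was shown by Andr\'easson and Rein~\cite{AR} for Vlasov matter and by Yu~\cite{Yu} for the Klein--Gordon field. Moschidis~\cite{Mo} showed that radial null dust is incompatible with a regular centre, which is related to Step 1 below.

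\subsection{Methodology and outline of the proofs}

We never compare the solution with a dust solution. The proofs use only integral inequalities of Morawetz type.

\medskip
\noindent\emph{Step 1. The centre cannot push (Sections~\ref{S:PREP} and~\ref{S:PRESSURE}).}
In Newtonian gravity a tiny core can, in principle, reflect all the momentum that falls on it. Here the flux $K^r$ is at most $\frac12bA=\frac12rb_r$, and $0<b\le1$. So its integral against $dr/r$ is at most $\frac12$ on every ingoing cone, however many scales the cone spans. A logarithmic cutoff therefore removes the centre at an arbitrarily small cost.

\medskip
\noindent\emph{Step 2. The tangential pressure is negligible (Section~\ref{S:PRESSURE}).}
The only outward force in~\eqref{E:EULER} is $2bP/r$. Using the Hawking mass as a multiplier, we bound the spacetime integral of $bEP$. This is a relativistic form of the div--curl estimate of gas dynamics~\cite{Ta,Se}. It shows that dense matter contributes little to the outward force when $M$ is large.

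\medskip
\noindent\emph{Step 3. Evacuation (Section~\ref{S:TRAP}).}
The gravitational term in~\eqref{E:EULER} is now integrable, with a bound independent of $V$. If no sphere is trapped, almost all the mass must then leave the region initially occupied by the star. A non-expanding star lacks the momentum to do so, and a bound star lacks the energy. This proves Theorem~\ref{T:TRAP}.

\medskip
\noindent\emph{Step 4. The outgoing momentum (Sections~\ref{S:ENTROPY} and~\ref{S:MAIN}).}
Momentum balance alone would allow the outer layers to escape by pushing against the inner ones. To exclude this, we construct a convex entropy which counts only outgoing momentum. It is modelled on the kinetic entropies of Lions, Perthame and Tadmor~\cite{LPT}; see~\cite{CS,LL} for relativistic entropy kernels. The difficulty is the term $p\cF+\rho\cG$ in~\eqref{E:ENTROPY}, which need not be small. We show that it has the favourable sign, and this is the only use of (p3).

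\subsubsection*{Plan of the paper}
Sections~\ref{S:PREP} and~\ref{S:PRESSURE} contain the estimates common to both theorems. Theorem~\ref{T:TRAP} is proved in Section~\ref{S:TRAP}. The entropy is built in Section~\ref{S:ENTROPY}. Theorem~\ref{T:MAIN} and Corollary~\ref{C:BH} are proved in Section~\ref{S:MAIN}.

\subsection{Notation}

\begin{itemize}
\item From now on $v$, $r$ and $m$ are measured in units of $M$, unless stated otherwise. The quantities $a,b,\omega,E,P,A$ are dimensionless, so~\eqref{E:EINSTEIN} and~\eqref{E:EULER} are unchanged. The total mass is $1$, and $(E,P)=4\pi M^2r^2(\rho,p)$. On $\D$ we have $\delta\le r\le v\le V$.
\item $\cU=\{(v,r)\in\D:a\ge0\}$. Double integrals are taken with respect to $dv\,dr$.
\item The parameters always satisfy
\begin{equation}\label{E:PARAM}
V\ge5\Lambda,\qquad \eta V\le\tfrac1{100},\qquad \delta=e^{-2/\eta}.
\end{equation}
In particular $\sqrt\delta\le\eta$.
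\item $\psi(r)=\min\{1,\eta\log(r/\delta)\}$. Thus $\psi(\delta)=0$, $\psi=1$ for $r\ge\sqrt\delta$, and $0\le\psi'\le\eta/r$.
\end{itemize}

\section{Preparatory bounds}\label{S:PREP}

In this section and the next, we fix a weak solution arising from a $\Lambda$-star. Note that $a\le1$, since $m\ge0$.

\begin{lemma}[Pointwise bounds]
Almost everywhere in $\D$,
\begin{equation}\label{E:KR}
K^r=\tfrac12b(aA-E+P)=b\big((E+P)\omega U+P\big),\qquad K^r\le\tfrac12bA,\qquad K\cdot\nabla m=bEP .
\end{equation}
Almost everywhere in $\cU$ we have $m_r\ge0$ and
\begin{gather}
b(E+P)\max\{1,|U|\}\le bA+2m_v, \label{E:EP}\\
0\le\pa_r(bm^2)\le3mbA+\pa_v(m^2). \label{E:BM}
\end{gather}
\end{lemma}

\begin{proof}
The two formulas for $K^r$ follow from the definitions of $U$ and $\Gamma$, and the first gives $K^r\le\frac12bA$. Since $m_r=\omega(E\Gamma+PU)$,
\[
K\cdot\nabla m=b\omega^2\big[(EU+P\Gamma)(E\Gamma+PU)-(E+P)^2U\Gamma\big]=bEP\,\omega^2(\Gamma-U)^2=bEP .
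\]
On $\cU$ we have $0\le a\le1$, so $m_r\ge0$. From $m_v=\frac14b(E+P)(\omega^{-2}-a^2\omega^2)$ we get
\[
bA+2m_v\ge b(E+P)\,\frac{\omega^2+\omega^{-2}}2\ge b(E+P)\,\frac{\omega+\omega^{-1}}2 ,
\]
which implies~\eqref{E:EP}. It follows that $bm_r\le\frac12bA+\frac12b(E+P)\le bA+m_v$. Inserting this and $m\le r/2$ into $\pa_r(bm^2)=m^2bA/r+2mbm_r$ gives~\eqref{E:BM}.
\end{proof}

\begin{lemma}[Integrated bounds]\label{L:BASIC}
The function $\hat m=\min\{m,r/2\}$ is nondecreasing in $r$. We have $b\le1$ on $\D$, $m\le1$ on $\cU$, and
\begin{equation}\label{E:BASIC}
\iint_\D\frac{bA}r\le V,\qquad \iint_\cU\frac{b(E+P)\max\{1,|U|\}}{r}\le2V,\qquad \int_0^\infty K_0\,dr\le2\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule for Lipschitz functions, $\nabla\hat m=\nabla m$ almost everywhere in $\cU$, while $\hat m=r/2$ outside $\cU$. Hence $\hat m$ is nondecreasing in $r$, and so is $b$. Each segment $\{v=\text{const}\}$ of $\D$ ends on $\Sigma$, where $\hat m=m_0\le1$ and $b=1$. This gives $\hat m\le1$, $b\le1$ and $\int bA\,dr/r=\int b_r\,dr\le1$.

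Next, $\hat m(V,r)-m_0(r)$ is at most $r/2$, and it is nonpositive for $r\ge\Lambda$. Therefore
\[
\iint_\cU\frac{2m_v}r=\iint_\D\frac{2\hat m_v}r\le\Lambda\le V,
\]
and the second bound follows from~\eqref{E:EP}.

Finally, the two numbers $e^{\pm y_0}(E_0\cosh y_0\pm P_0\sinh y_0)$ are nonnegative and add up to $2m_0'$. Thus $0\le K_0\le2\Lambda m_0'$.
\end{proof}

\begin{lemma}[The Euler equation outside the trapped region]\label{L:K}
Let $\vp\ge0$ be Lipschitz on $\D$ and vanish for $r=\delta$. Then
\begin{equation}\label{E:K}
\iint_\cU\Big(\vp\frac{mbA}{r^2}-K\cdot\nabla\vp\Big)\le\int_{\Sigma\cap\D}\vp K_0\,dr+2\iint_\cU\vp\frac{bP}r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_k=\min\{1,(1+ka)_+\}$ and $\theta_k=\min\{1,k(V-v)\}$. Since $K^v\ge0$, we have $K\cdot\nabla\theta_k\le0$. By~\eqref{E:KR},
\begin{equation}\label{E:KA}
K\cdot\nabla a=\frac{2m}{r^2}K^r-\frac{2bEP}{r},
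\end{equation}
and $K^r\le0$ where $a\le0$. Thus $K\cdot\nabla\zeta_k\le0$ as well. We test~\eqref{E:EULER} with $\vp\zeta_k\theta_k$, discard these two terms, and let $k\to\infty$.
\end{proof}

\section{The pressure estimate}\label{S:PRESSURE}

We call a function $w\ge0$ on $\D$ \emph{negligible} if
\begin{equation}\label{E:NEG}
w\le\eta E+\eta\delta EP .
\end{equation}
The size of $M$ is used only to verify this inequality.

\begin{proposition}\label{P:PRESSURE}
Suppose that $P$ is negligible. Then, for every negligible $w$,
\begin{equation}\label{E:PRESSURE}
I:=\iint_\cU\psi\Big(\frac{mbA}{r^2}+bEP\Big)\le5\Lambda,\qquad \iint_\cU\psi\frac{bw}r\le3\eta V .
\end{equation}
\end{proposition}

\begin{proof}
The number $I$ is finite, because the solution is bounded. By~\eqref{E:NEG},~\eqref{E:BASIC} and $r\ge\delta$,
\begin{equation}\label{E:W}
\iint_\cU\psi\frac{bw}r\le2\eta V+\eta I .
\end{equation}
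Apply Lemma~\ref{L:K} with $\vp=\psi\,(2-m)_+$. On $\cU$ we have $\psi\le\vp\le2\psi$, and~\eqref{E:KR} gives
\[
-K\cdot\nabla\vp=\psi bEP-(2-m)\psi'K^r\ge\psi bEP-\eta\frac{bA}r .
\]
Using~\eqref{E:BASIC}, and~\eqref{E:W} with $w=P$, we obtain $I\le4\Lambda+\eta V+4(2\eta V+\eta I)$. By~\eqref{E:PARAM} this implies $I\le5\Lambda$. The second bound now follows from~\eqref{E:W} and $V\ge5\Lambda$.
\end{proof}

\section{Evacuation and proof of Theorem~\ref{T:TRAP}}\label{S:TRAP}

In this section we assume the hypotheses of Theorem~\ref{T:TRAP}. Then $\eta V=(10\Lambda)^{-3}$, so~\eqref{E:PARAM} holds. Where $\rho\le\rho_1$ we have $P\le\eta E$. Elsewhere~\eqref{E:HEAVY} gives $E\ge M^2\delta^2\rho_1\ge\delta^{-2}\ge(\eta\delta)^{-1}$. Hence $P$ is negligible and Proposition~\ref{P:PRESSURE} applies.

We argue by contradiction and suppose that no sphere is trapped, so that $\cU=\D$. We use the time cutoff $\theta(v)=\min\{1,2-2v/V\}$. It equals $1$ on $\Sigma\cap\{r\le4\Lambda\}$, because $\sigma(4\Lambda)\le4\Lambda^2\le V/2$.

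\begin{lemma}[Evacuation]\label{L:EVAC}
We have $\displaystyle \bar m:=\frac2V\int_{V/2}^Vm(v,4\Lambda)\,dv\le(10\Lambda)^{-3}$.
\end{lemma}

\begin{proof}
Integrate~\eqref{E:BM} over $[V/2,V]\times[\sqrt\delta,4\Lambda]$. On this rectangle $\psi=1$, and $bm^2\le\delta/4$ on the side $r=\sqrt\delta$. By~\eqref{E:PRESSURE},
\[
\int_{V/2}^V(bm^2)(v,4\Lambda)\,dv\le\frac{\delta V}8+3(4\Lambda)^2\cdot5\Lambda+4\Lambda\le241\Lambda^3 .
\]
For $r\ge4\Lambda\ge16$ we have $a\ge\frac78$, and so $A\le2m_r/a\le3m_r$. Therefore $-\log b(v,4\Lambda)=\int_{r\ge4\Lambda}A\,dr/r\le\frac3{16}$, and $b(v,4\Lambda)\ge\frac12$. The Cauchy--Schwarz inequality now yields $\bar m^2\le964\Lambda^3/V\le(10\Lambda)^{-6}$.
\end{proof}

\begin{lemma}[The momentum current]\label{L:J}
The current $J=aK-(m_r,-m_v)$ satisfies
\begin{equation}\label{E:J}
J^v\ge-m_r,\qquad b(E+P)U^2\le J^r\le\tfrac12bA+m_v .
\end{equation}
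Moreover $\dv J\le2bP/r$, with initial flux $J_0=(E_0+P_0)\sinh y_0\cosh y_0$.
\end{lemma}

\begin{proof}
We have $J^v=aA-m_r$. Using $a\omega=\Gamma+U$, we find $J^r=aK^r+m_v=b(EU^2+P\Gamma^2)$. Since $0\le a\le1$ and $\Gamma^2\ge U^2$, this gives~\eqref{E:J}.

The current $(m_r,-m_v)$ is divergence free with initial flux $m_0'$. As $a$ is Lipschitz, we may test~\eqref{E:EULER} with $a\vp$. By~\eqref{E:KA} and~\eqref{E:KR} we obtain
\[
\dv J=\frac{2abP}r-\frac{mb(E-P)}{r^2}-\frac{2bEP}r\le\frac{2bP}r,
\]
with initial flux $a_0K_0-m_0'=J_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TRAP}]
\emph{Case (a).} We bound the quantity
\[
\mathcal X=\iint_{\{\Lambda<r<2\Lambda\}}\theta J^r
\]
from above and from below.

Let $\chi(r)=\min\{1,(2-r/\Lambda)_+\}$. Testing Lemma~\ref{L:J} with $\psi\chi\theta$ and using~\eqref{E:PRESSURE} gives
\[
\frac{\mathcal X}\Lambda\le\eta+6\eta V-\frac2V\iint_{\{v>V/2\}}\psi\chi J^v+\iint\theta\psi'J^r .
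\]
By~\eqref{E:J}, the third term on the right is at most $\bar m$. For $r\le\sqrt\delta$, integration by parts gives $\int\theta m_v\,dv\le\sup_vm\le\sqrt\delta/2$. Since $\int\psi'\,dr=1$, the bounds~\eqref{E:J} and~\eqref{E:BASIC} show that the last term is at most $\frac12\eta V+\frac12\sqrt\delta$. Hence
\begin{equation}\label{E:XUP}
\mathcal X\le\Lambda(\bar m+8\eta V)\le9\cdot10^{-3}\Lambda^{-2}.
\end{equation}

On the other hand, $\Gamma>0$ everywhere, and $\Gamma=a\omega-U\le\omega$ where $U>0$. Thus
\[
-m_v\le b(E+P)U_+\,\omega\le(J^r)^{1/2}(bA)^{1/2}.
\]
We multiply by $\frac32\theta\sqrt m$ and integrate over $\{\Lambda<r<2\Lambda\}$. In this range $m_0=1$ and $m^{3/2}\le m(v,4\Lambda)$, while $\iint mbA\le20\Lambda^3$ by~\eqref{E:PRESSURE}. Therefore
\[
\Lambda(1-\bar m)\le-\iint_{\{\Lambda<r<2\Lambda\}}\theta\,\pa_v(m^{3/2})\le\tfrac32\,(20\Lambda^3\mathcal X)^{1/2}.
\]
So $\mathcal X\ge(50\Lambda)^{-1}$, which contradicts~\eqref{E:XUP}.

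\medskip
\emph{Case (b).} Write $B=(N\omega,bNU)$, where $N^2\le E^2-P^2$. Since $B_0\le\sqrt\Lambda\,m_0'$, the initial rest mass in $\{r\le\sqrt\delta\}$ is at most $\sqrt{\Lambda\delta}\le\eta V$. By~\eqref{E:BASIC}, $\iint\psi'|B^r|\le2\eta V$. Testing $\dv B\ge0$ with $\psi\theta$ therefore gives
\begin{equation}\label{E:NLOW}
\frac2V\iint_{\{v>V/2\}}\psi N\omega\ge1+\frac1\Lambda-3\eta V .
\end{equation}
We estimate the left-hand side using $N\omega\le\sqrt{A(E-P)}$. By the formula for $m_r$, this is at most $a^{-1/2}m_r$ and also at most $\sqrt{2Am_r}$.

For $r\ge4\Lambda$ we have $a\ge1-\frac1{2\Lambda}$. By the first bound, this region contributes at most $1+\frac1{3\Lambda}$.

For $r\le4\Lambda$ we use the second bound. Lemma~\ref{L:K} with $\vp=\psi\theta$ gives
\[
\frac2V\iint_{\{v>V/2\}}\psi A\le2\Lambda+\tfrac12\eta V+6\eta V\le3\Lambda .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{L:EVAC}, this region contributes at most $\sqrt{6\Lambda\bar m}\le\frac1{10\Lambda}$.

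Since $3\eta V=3(10\Lambda)^{-3}$, these two bounds contradict~\eqref{E:NLOW}.
\end{proof}

\section{The outgoing momentum}\label{S:ENTROPY}

In this section we assume (p1)--(p3) and fix $\kappa>0$. We choose an even function $s\in C_c^\infty(-\kappa,\kappa)$ which is nonincreasing on $[0,\infty)$ and satisfies $\int s\cosh y\,dy=1$.

\subsection{The kernel}

\begin{lemma}\label{L:KERNEL}
There is a smooth solution $(F,G)$ of~\eqref{E:PAIR}, supported in $\{|y|\le x(\rho)+\kappa\}$, with $F$ even and $G$ odd in $y$, such that
\begin{equation}\label{E:KERNEL}
|G|\le cF,\qquad yG\le0,\qquad \int_{\mathbb R}F\cosh y\,dy=\rho,\qquad -\int_{\mathbb R}G\sinh y\,dy=p .
\end{equation}
\end{lemma}

\begin{proof}
We have $(\rho+p)\pa_\rho=c\,\pa_x$, $(\rho+p)n_\rho=n$ and $(\rho+p)h_\rho=c^2h$. With $F=nS$ and $G=hR$, the system~\eqref{E:PAIR} therefore becomes
\begin{equation}\label{E:SR}
S_x=Z^{-1}R_y,\qquad R_x=ZS_y .
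\end{equation}
We first solve this linear hyperbolic system for $x\ge x_0>0$, with $(S,R)=(s,0)$ at $x=x_0$. The solution is smooth and supported in $|y|\le x+\kappa$, with $S$ even and $R$ odd.

Let $\lambda=Z'/Z$, which is nonnegative by (p2). The functions $S^\pm=S\pm R/Z$ satisfy
\[
(\pa_x\mp\pa_y)S^\pm=\tfrac\lambda2\,(S^\mp-S^\pm).
\]
Integrating along characteristics expresses each value of $S^\pm$ as a convex combination of an initial value and of earlier values of $S^\mp$. By iteration, both functions stay between the infimum and the supremum of the data. The same applies to their $y$-derivatives. Hence
\begin{equation}\label{E:MAXP}
|R|\le ZS,\qquad |\pa_y^kS^\pm|\le\|s^{(k)}\|_\infty\quad(k\ge0).
\end{equation}

Next, $W=Z^{-1/2}R$ is odd in $y$ and solves
\[
W_{xx}-W_{yy}=QW,\qquad Q=\tfrac14\lambda^2-\tfrac12\lambda'=Z^{1/2}(Z^{-1/2})'',
\]
with $W=0$ and $W_x=Z(x_0)^{1/2}s'$ at $x=x_0$. By (p3), $Q\ge0$. For $y\ge0$, d'Alembert's formula for odd functions reads
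\[
W(x,y)=\frac{Z(x_0)^{1/2}}2\int_{|y-(x-x_0)|}^{y+(x-x_0)}s'(z)\,dz+\frac12\int_{x_0}^xQ(t)\int_{|y-(x-t)|}^{y+(x-t)}W(t,z)\,dz\,dt .
\]
Since $s'\le0$ on $[0,\infty)$, all Picard iterates of this equation are nonpositive. Thus $yR\le0$.

Now let $x_0\to0$. By~\eqref{E:SR} and~\eqref{E:MAXP}, all derivatives of $(S,R)$ are bounded on compact subsets of $\{x>0\}$, uniformly in $x_0$. Moreover $|S_x|\le\|s'\|_\infty$. A subsequence converges to a smooth solution of~\eqref{E:SR} with the same support, parity and sign properties, and with $|S-s|\le x\|s'\|_\infty$. As $hZ=cn$, the two inequalities in~\eqref{E:KERNEL} follow.

Let $\hat\rho$ and $\hat p$ denote the left-hand sides of the last two identities in~\eqref{E:KERNEL}. Integrating~\eqref{E:PAIR} by parts in $y$ gives
\[
(\rho+p)\hat\rho_\rho=\hat\rho+\hat p,\qquad (\rho+p)\hat p_\rho=c^2(\hat\rho+\hat p).
\]
Hence $\hat\rho+\hat p=k(\rho+p)$ and $\hat\rho_\rho=k$ for some constant $k$. As $\rho\to0$, we have $S\to s$ uniformly, and $n/\rho\to1$ by~\eqref{E:SOFT}. So $\hat\rho/\rho\to1$. It follows that $k=1$, $\hat\rho=\rho$ and $\hat p=p$.
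\end{proof}

\subsection{The entropy and its current}

We define
\[
f(\rho,y)=\int_{-\infty}^y\sinh(y-z)F(\rho,z)\,dz,\qquad g(\rho,y)=\int_{-\infty}^y\sinh(y-z)G(\rho,z)\,dz,
\]
and we set $\tau=\tanh(x(\rho)+\kappa)$. The density and the flux of this pair are
\[
q^0=f\cosh y+g\sinh y,\qquad q^1=f\sinh y+g\cosh y .
\]

\begin{lemma}\label{L:FG}
$(f,g)$ is a convex weak entropy pair which vanishes for $y\le-x-\kappa$. It satisfies $f,g\ge0$ and
\begin{gather}
0\le\cF\le\rho,\qquad 0\le\cG\le p, \label{E:SIGN}\\
q^0\le(\rho+p)(\sinh y)_+\cosh y+\tau\rho,\qquad \big|q^1-(\rho+p)(\sinh y)_+^2\big|\le\tau\rho+p. \label{E:Q}
\end{gather}
\end{lemma}

\begin{proof}
The system~\eqref{E:PAIR} commutes with convolution in $y$, so $(f,g)$ solves it. We have $f_{yy}-f=F$ and $g_{yy}-g=G$. By~\eqref{E:KERNEL} the pair is therefore convex and weak. The addition formulas give
\[
\cF=\int_{-\infty}^yF\cosh z\,dz,\qquad \cG=-\int_{-\infty}^yG\sinh z\,dz,
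\]
and~\eqref{E:SIGN} follows from~\eqref{E:KERNEL}.

Let $-x-\kappa\le z<y\le0$. Since $\sinh y\le0$ and $\tanh|z|\le\tau\le1$, the nonnegative quantity
\[
\sinh(y-z)=\sinh y\cosh z+\cosh y\sinh|z|
\]
is at most $\tau e^y\cosh z$, and also at most $e^y\sinh|z|$. So $0\le f\le\tau\rho e^y$ and $0\le g\le pe^y$ for $y\le0$. In particular
\[
q^0\le\tau\rho,\qquad -\tau\rho\le q^1\le p\qquad\text{for }y\le0 .
\]
By parity and~\eqref{E:KERNEL}, we have $f(y)=\rho\sinh y+f(-y)$ and $g(y)=p\cosh y-g(-y)$. Thus $f,g\ge0$ for $y>0$ as well, and
\[
q^0(y)=(\rho+p)\sinh y\cosh y+q^0(-y),\qquad q^1(y)=(\rho+p)\sinh^2y+p-q^1(-y).
\]
This proves~\eqref{E:Q}.
\end{proof}

\begin{proposition}\label{P:JPLUS}
Every entropy solution carries a bounded current $J_+$, vanishing where $a\le0$, such that
\begin{equation}\label{E:JPLUS}
J_+^v\ge0,\qquad \big|J_+^r-b(E+P)U_+^2\big|\le b(\tau E+P).
\end{equation}
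For all test functions on $\D$ it satisfies $\dv J_+\le\mathbf 1_\cU\,2bP/r$, with an initial flux that is at most $(E_0+P_0)(\sinh y_0)_+\cosh y_0+\tau E_0$.
\end{proposition}

\begin{proof}
The statement does not depend on the unit of length, so we use the original units. Let $J_+=4\pi r^2\sqrt a\,b(f\bu+g\bfe)$ where $a>0$, and $J_+=0$ elsewhere. Where $a>0$,
\[
J_+^v=4\pi r^2\sqrt a\,\omega(f+g),\qquad J_+^r=4\pi r^2ab\,q^1 .
\]
Where $a\le0$ we have $U<0$. So~\eqref{E:JPLUS} and the bound on the initial flux follow from Lemma~\ref{L:FG}. By~\eqref{E:SIGN}, the right-hand side of~\eqref{E:ENTROPY} is at most $8\pi rbp=2bP/r$.

It remains to remove the restriction on the support of the test function. As $\rho$ and $\omega$ are bounded, there is $a_1\in(0,1/\Lambda)$ such that $y=\log(\sqrt a\,\omega)<-x-\kappa$ wherever $0<a\le a_1$. Both $J_+$ and the right-hand side of~\eqref{E:ENTROPY} vanish on this set. We may therefore multiply any test function by a Lipschitz cutoff in $a$, equal to $0$ for $a\le a_1/2$ and to $1$ for $a\ge a_1$, without changing any term.
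\end{proof}

\section{The outflow estimate and proof of Theorem~\ref{T:MAIN}}\label{S:MAIN}

With $V=16\Lambda^3/\ve$, we choose
\[
\eta=V^{-8},\qquad \delta=e^{-2/\eta},\qquad \kappa=\frac\eta2,\qquad x(\rho_1)\le\frac\eta2,\qquad M_*=\delta^{-2}p(\rho_1)^{-1/2}.
\]
Then~\eqref{E:PARAM} holds. We fix an entropy solution whose data satisfy~\eqref{E:DATA}.

Where $\rho\le\rho_1$ we have $\tau\le\eta$, and $P\le\eta E$ by~\eqref{E:SOFT}. Where $\rho>\rho_1$ we have $P\ge M^2\delta^2p(\rho_1)\ge(\eta\delta)^{-1}$, and so $P\le E\le\eta\delta EP$. Thus both $P$ and $\tau E$ are negligible, and Proposition~\ref{P:PRESSURE} applies to them.

\begin{proposition}[Outflow estimate]\label{P:OUT}
We have $\displaystyle\iint_\cU\psi\,(K^r)_+\le5\sqrt\eta\,V^2$.
\end{proposition}

\begin{proof}
We test Proposition~\ref{P:JPLUS} with $\psi(r)(1-r/V)\min\{1,k(V-v)\}$, discard the term containing $J_+^v\ge0$, and let $k\to\infty$. Since $E_0\le m_0'$, condition~\eqref{E:DATA} shows that the initial term is at most $3\eta$. By~\eqref{E:PRESSURE}, the source term is at most $6\eta V$. Hence
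\[
\frac1V\iint_\cU\psi J_+^r\le3\eta+6\eta V+\eta\iint_\cU\frac{(J_+^r)_+}{r}.
\]
As $U_+\le\omega$, we have $J_+^r\le bA+b(E+P)$. By~\eqref{E:BASIC} the last term is at most $3\eta V$. It follows that $\iint_\cU\psi J_+^r\le10\eta V^2$.

Since $r\le V$, the bounds~\eqref{E:JPLUS} and~\eqref{E:PRESSURE} now give
\[
\iint_\cU\psi\,b(E+P)U_+^2\le10\eta V^2+V\iint_\cU\psi\frac{b(\tau E+P)}r\le16\eta V^2 .
\]
By~\eqref{E:KR}, $K^r\le(bA)^{1/2}\big(b(E+P)U_+^2\big)^{1/2}+bP$, and by~\eqref{E:BASIC}, $\iint bA\le V^2$. The Cauchy--Schwarz inequality bounds the integral in the statement by $4\sqrt\eta\,V^2+3\eta V^2\le5\sqrt\eta\,V^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Suppose that no sphere of radius $r\ge2-2\ve$ is trapped. We apply Lemma~\ref{L:K} with
\[
\vp(r)=r^2\min\Big\{1,\frac{(r-2+2\ve)_+}{\ve}\Big\}.
\]
The support of $\vp$ lies in $\cU$, and $\psi=1$ there. Moreover $\vp\le V^2$ and $0\le\vp'\le2V+4/\ve\le3V$, while $\vp\le\Lambda^2$ on the support of $K_0$. By~\eqref{E:BASIC} and Propositions~\ref{P:PRESSURE} and~\ref{P:OUT},
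\begin{equation}\label{E:FINAL}
\iint_{\{r\ge2-\ve\}}mbA\le2\Lambda^3+15\sqrt\eta\,V^3+6\eta V^3\le2\Lambda^3+1 .
\end{equation}

Now integrate~\eqref{E:BM} over $\D\cap\{r\ge2-\ve\}$. The integral of $\pa_v(m^2)$ is at most $\Lambda$, because $m\le1$, and $m_0=1$ for $r\ge\Lambda$. The integrand $\pa_r(bm^2)$ is nonnegative. For $v\ge\Lambda^2\ge\sigma(\Lambda)$, the segment $\{v=\text{const}\}$ ends at a point of $\Sigma$ where $bm^2=1$. For such $v$,
\[
\int_{r\ge2-\ve}\pa_r(bm^2)\,dr=1-(bm^2)(v,2-\ve)\ge1-\Big(1-\frac\ve2\Big)^2\ge\frac\ve2 ,
\]
since the sphere $(v,2-\ve)$ is not trapped. Together with~\eqref{E:FINAL} this yields
\[
\frac\ve2\,(V-\Lambda^2)\le6\Lambda^3+3+\Lambda .
\]
The left-hand side is at least $8\Lambda^3-\Lambda^2/4$. As $\Lambda\ge4$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:BH}]
On compact sets we have $a_v=-2m_v/r\le a^2bA/(2r)\le C|a|$ almost everywhere. By continuity, the integrated form of this inequality holds for every $r$. Gronwall's lemma then gives $a(v,r_1)<0$ for all $v\ge v_1$.

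For $r\ge r_1$, Lemma~\ref{L:BASIC} yields $m(v,r)\ge\hat m(v,r_1)=r_1/2$.

Finally, a future directed causal vector either has $\dot v>0$ and $\dot r\le\frac12ab\,\dot v$, or is a positive multiple of $-\pa_r$. In both cases $\dot r<0$ wherever $a<0$.
\end{proof}

\appendix

\section{Entropy pairs}\label{A:ENTROPY}

We check that~\eqref{E:PAIR}--\eqref{E:ENTROPY} express the standard notions.

For planar flows in flat space, $T=\rho\,\bu\otimes\bu+p\,\bfe\otimes\bfe$, with $d\bu=\bfe\,dy$ and $d\bfe=\bu\,dy$. The current $f\bu+g\bfe$ is conserved by smooth flows when $d(f\bu+g\bfe)=dT(\xi,\cdot)$ for some covector $\xi(\rho,y)$. With $\alpha=\xi(\bu)$ and $\beta=\xi(\bfe)$, this condition reads
\[
f_\rho=\alpha,\qquad g_\rho=c^2\beta,\qquad g_y+f=(\rho+p)\alpha,\qquad f_y+g=(\rho+p)\beta ,
\]
which is~\eqref{E:PAIR}. Put $F=f_{yy}-f$ and $G=g_{yy}-g$. Differentiating once more gives
\[
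(\rho+p)\,(d\xi)(\bu)=cF\,dx+G\,dy,\qquad (\rho+p)\,(d\xi)(\bfe)=c^{-1}G\,dx+F\,dy .
\]
The Hessian of the entropy density in the conserved variables is the time component of
\[
dT(d\xi,\cdot)=\tfrac12\sum_\pm(F\pm c^{-1}G)\,(dy\pm dx)^2\,(\bu\pm c\bfe).
\]
It is nonnegative exactly when~\eqref{E:CONVEX} holds.

Now take a smooth solution of~\eqref{E:EE} with $a>0$, and let $\nabla$ be the connection of the metric in the $(v,r)$-plane. The Einstein equations give
\[
\nabla^2r(\bu,\bu)=-k_1,\quad \nabla^2r(\bfe,\bfe)=k_2,\quad \nabla^2r(\bu,\bfe)=0,\qquad k_1=\frac m{r^2}+4\pi rp,\quad k_2=\frac m{r^2}-4\pi r\rho .
\]
Define the one-form $\Theta$ by $\nabla_X\bu=\Theta(X)\bfe$, so that $\nabla\cdot\bu=\Theta(\bfe)$ and $\nabla\cdot\bfe=\Theta(\bu)$. The Euler equations are
\[
\bu(\rho)=-(\rho+p)\big(\Theta(\bfe)+2U/r\big),\qquad \bfe(p)=-(\rho+p)\Theta(\bu).
\]
Differentiating $U=\bu(r)$ and $\Gamma=\bfe(r)$, we find
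\[
\bu(y)=\Theta(\bu)-\frac{\Gamma k_1}a,\qquad \bfe(y)=\Theta(\bfe)-\frac{Uk_2}a,\qquad \bu(a)=2Uk_1,\qquad \bfe(a)=2\Gamma k_2 .
\]
By~\eqref{E:PAIR}, the terms containing $\Theta$ cancel in the divergence of $f\bu+g\bfe$, and
\[
\nabla\cdot(f\bu+g\bfe)=-\frac{2U}r(g_y+f)-\frac{\Gamma k_1f_y+Uk_2g_y}a .
\]
Hence $\nabla\cdot\big(r^2\sqrt a\,(f\bu+g\bfe)\big)=2ra\,\cG-r^2k_1\cF+r^2k_2\cG$. The area element is $b\,dv\,dr$, so this is~\eqref{E:ENTROPY} with equality.

\section{Examples of pressure laws}\label{A:EOS}

Since $dx=c\,d\log n$ and $d\log h=c^2\,d\log n$, we have
\[
\lambda=\frac{d\log Z}{dx}=\frac1c\Big(1-c^2+\frac{d\log c}{d\log n}\Big).
\]
Conditions (p2) and (p3) hold whenever $\lambda$ is nonnegative and nonincreasing.

\emph{Polytropes.} Here $p=Kn^\gamma$ and $\rho=n+p/(\gamma-1)$, with $1<\gamma\le2$. The function $c^2=(\gamma-1)(1-1/h)$ increases from $0$ to $\gamma-1$, and
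\[
\lambda=\frac{\gamma+1-3c^2}{2c}.
\]

\emph{Fermi gases.} Here $n$ is proportional to $\sinh^3t$ and $h=(\mu+\cosh t)/(\mu+1)$, for $t>0$. The value $\mu=0$ gives the neutron gas of~\cite{OV}. For a white dwarf, $\mu$ is the nuclear mass per electron, in units of the electron mass. We find
\[
c^2=\frac{\tanh^2t}3\cdot\frac{\cosh t}{\mu+\cosh t},\qquad \lambda=\frac1c\Big(\frac43-\frac{\tanh^2t}6-\frac{3c^2}2\Big).
\]

In both cases $\lambda$ is positive and decreasing. Also $c$ vanishes like a positive power of $n$ at the vacuum, so (p1) holds.

\begin{thebibliography}{99}

\bibitem{AR} H. Andr\'easson, G. Rein, Oppenheimer--Snyder type collapse for a collisionless gas. arXiv:2410.06701.

\bibitem{Bu} A. Y. Burtscher, Initial data and black holes for matter models. arXiv:1901.08346.

\bibitem{BL} A. Y. Burtscher, P. G. LeFloch, The formation of trapped surfaces in spherically-symmetric Einstein--Euler spacetimes with bounded variation. \emph{J. Math. Pures Appl.} 102 (2014).

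\bibitem{CL} G. Chen, Z. Lin, Collapse of white dwarfs above the Chandrasekhar mass. arXiv:2609.34075.

\bibitem{CS} G.-Q. G. Chen, M. R. I. Schrecker, Global entropy solutions and Newtonian limit for the relativistic Euler equations. arXiv:2002.01438.

\bibitem{Ch84} D. Christodoulou, Violation of cosmic censorship in the gravitational collapse of a dust cloud. \emph{Comm. Math. Phys.} 93 (1984).

\bibitem{Ch91} D. Christodoulou, The formation of black holes and singularities in spherically symmetric gravitational collapse. \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{Ch95} D. Christodoulou, Self-gravitating relativistic fluids: a two-phase model. \emph{Arch. Ration. Mech. Anal.} 130 (1995).

\bibitem{GT} J. Groah, B. Temple, Shock-wave solutions of the Einstein equations with perfect fluid sources: existence and consistency by a locally inertial Glimm scheme. \emph{Mem. Amer. Math. Soc.} 172 (2004).

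\bibitem{GHJ1} Y. Guo, M. Had\v zi\'c, J. Jang, Continued gravitational collapse for Newtonian stars. \emph{Arch. Ration. Mech. Anal.} 239 (2021).

\bibitem{GHJ2} Y. Guo, M. Had\v zi\'c, J. Jang, Larson--Penston self-similar gravitational collapse. \emph{Comm. Math. Phys.} 386 (2021).

\bibitem{GHJ3} Y. Guo, M. Had\v zi\'c, J. Jang, Naked singularities in the Einstein--Euler system. \emph{Ann. PDE} 9 (2023).

\bibitem{GHJS1} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Gravitational collapse for polytropic gaseous stars: self-similar solutions. \emph{Arch. Ration. Mech. Anal.} 246 (2022).

\bibitem{GHJS2} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Nonlinear stability of the Larson--Penston collapse. Preprint (2025).

\bibitem{LL} B. Le Floch, P. G. LeFloch, An infinite family of conservation laws for perfect compressible fluids. arXiv:2610.40836.

\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems. \emph{Comm. Math. Phys.} 163 (1994).

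\bibitem{Mo} G. Moschidis, The Einstein--null dust system in spherical symmetry with an inner mirror: structure of the maximal development and Cauchy stability. arXiv:1704.08685.

\bibitem{OS} J. R. Oppenheimer, H. Snyder, On continued gravitational contraction. \emph{Phys. Rev.} 56 (1939).

\bibitem{OV} J. R. Oppenheimer, G. M. Volkoff, On massive neutron cores. \emph{Phys. Rev.} 55 (1939).

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).

\bibitem{SB} R. Sta\'nczy, D. Bors, Trapping from rest for relativistic fermionic King data: a comparison of Einstein--Vlasov and Einstein--Euler collapse. arXiv:2612.20737.

\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations. In: \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman (1979).

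\bibitem{Yu} X. Yu, A construction of Cauchy data for trapped surface formation in the massive Einstein--Klein--Gordon system. arXiv:2611.14315.

\end{thebibliography}

\end{document}
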